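\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Accuracy and horizon of forecasting cyclic time series by singular spectrum analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Singular spectrum analysis (SSA) has been used to describe the solar cycle and to forecast it for one and a half periods, with parameters found by trial. We prove sharp error bounds for the same forecasting formula, with the number of components fixed by a threshold. Take $N$ observations of an undamped signal of rank $d\le c\sqrt N$ in white or coloured noise of level $\sigma$. Then every reconstructed value, and every forecast up to $N/d^2$ steps ahead, has error $O(\sigma d^2\sqrt{\log N/N})$. No gap between frequencies or singular values is needed. For separated frequencies $d^2$ is replaced by $d$. For fixed $d\ge2$ no method has a better order. Earlier finite-sample bounds concerned a modified SSA, required a spectral gap, and gave only $N^{-1/4}$. Moreover, for a fixed sum of sinusoids the one-step error is asymptotically normal, and the forecast keeps its phase for about $N^{3/2}$ steps, which is optimal up to a logarithm.
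\end{abstract}

\section{Introduction}

Solar activity rises and falls with a period close to eleven years. The Wolf numbers record these cycles, but the record is noisy and physical models do not reproduce it in detail. Forecasts are therefore often built from the observations alone. Loskutov, Istomin, Kuzanyan and Kotlyarov \cite{LIKK} used singular spectrum analysis \cite{BK,GNZ} for this purpose. Their numerical tests indicated that SSA describes the cycle reliably and predicts it for about 16 years. They also reported that the components must be chosen by trial and that the forecast drifts in phase.

The theory of the method has remained incomplete. Nekrutkin \cite{Nek} developed perturbation series for the signal subspace and pointed out that spectral-norm estimates do not control individual reconstructed values. Such control was obtained for special deterministic perturbations \cite{IN}. The first-order error was computed for a constant signal \cite{GV}, and simulations suggested that it is the dominant term under random noise \cite{Gol}.

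The closest finite-sample results are those of Agarwal, Alomar and Shah \cite{AAS} and of Alomar, Dahleh, Mann and Shah \cite{ADMS}. They replace the trajectory matrix by a matrix of non-overlapping segments, and assume a bounded signal whose non-zero singular values are all large. For a single series they obtain a root-mean-square error of order $N^{-1/4}$, up to logarithms.

Faster rates are known for other methods. Juditsky and Nemirovski \cite{JN} construct a predictor by convex optimisation with error $O(\sigma\rho^4\sqrt{\log N/N})$. Here $\rho/\sqrt N$ is the norm of an ideal linear predictor, and for undamped signals of rank $d$ the worst $\rho$ is of order $d$. Later work \cite{HJNO,Ost} treats the error averaged over an interval or lowers the power of $\rho$. The pointwise bounds known to us still contain $\rho^3$. For the ESPRIT method, separated frequencies are recovered with accuracy $N^{-3/2}$ up to logarithms \cite{DELZ}. None of these results covers the SSA forecast.

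In the present paper we analyse the formula of \cite{LIKK} itself. Its error is $O(\sigma d^2\sqrt{\log N/N})$ for arbitrary amplitudes and frequencies (Theorem 1), and this order is exact (Theorem 2). When all components stand above the noise, we identify the leading term of the error and follow the forecast far beyond the length of the record (Theorem 3). The results are theorems about a signal-plus-noise model, and no new computation with solar data is reported.

\section{Singular spectrum analysis}

This section recalls the method and prepares three tools:
\begin{itemize}
\item a rule for the number of components;
\item a parameter $\mu$ that measures how hard a signal is to extend;
\item bounds on the individual coordinates of the eigenvectors.
\end{itemize}
Below, $C$ and $c$ are positive absolute constants and $N$ exceeds an absolute constant. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $e_i$ are the coordinate vectors.

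\medskip
(1) We observe $x_t=s_t+\varepsilon_t$ for $t=1,\dots,N$. The signal $s$ lies in an unknown space $\cS$, consisting of the real solutions on $\mathbb Z$ of a linear recurrence of order $d\ge1$ with non-zero roots $w_1,\dots,w_d$. A sinusoid takes two roots, and a polynomial trend of degree $k$ takes $k+1$.

The noise is $\varepsilon_t=\sum_j b_j\eta_{t-j}$, where $\sum_j|b_j|\le1$ and the $\eta_t$ are independent and centred, with
$$
\mathbf E|\eta_t|^l\le l!\,\sigma^l\qquad(l\ge2).
$$
This includes white Gaussian noise of variance $\sigma^2$ and, for a suitable $\sigma$, every stable Gaussian autoregression.

\medskip
(2) Choose a number of delays with $N/4\le\tau\le(N+1)/2$, and put $n=N-\tau+1$. The trajectory matrix $X=(x_{i+j-1})$ has $\tau$ rows and $n$ columns. It splits as $X=S+E$ into the trajectory matrices of the signal and of the noise.

\medskip
(3) Let $\kappa_1\ge\kappa_2\ge\dots$ be the singular values of $X$. Fix
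\begin{equation}\label{rule}
\theta\ge170\,\sigma\sqrt{N\log N},\qquad r=\#\{i:\kappa_i>\theta\},\qquad \delta=\theta/2 .
\end{equation}
Rates written in terms of $\sigma$ refer to the smallest such $\theta$. The rule does not use $d$.

Let $V$ and $W$ hold the $r$ leading left and right singular vectors. Put $D=\operatorname{diag}(\kappa_1,\dots,\kappa_r)$, $P=VV^T$ and $\Pi=WW^T$. If $r=0$, both projectors are zero.

\medskip
(4) The reconstructed value $\tilde x_t$ is the mean of the entries of $PX$ with $i+j-1=t$. For the forecast put $e=e_\tau$, $\nu=\|Pe\|$ and
$$
a=\frac{(I-P)e}{1-\nu^2}=(-q_{\tau-1},\dots,-q_1,1)^T,\qquad\text{so that}\quad \|q\|^2=\frac{\nu^2}{1-\nu^2}.
$$
Starting from $\hat x_t=x_t$ for $t\le N$, set
\begin{equation}\label{fc}
\hat x_t=\sum_{k=1}^{\tau-1}q_k\hat x_{t-k}\qquad(t>N).
\end{equation}
This is the prediction formula of \cite{LIKK}, with the eigenvectors computed once.

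\medskip
(5) Define
$$
\mu_h=\max\{|y_t|:\ y\in\cS,\ y_1^2+\dots+y_\tau^2\le1,\ 1\le t\le\tau+h\},\qquad \mu=\mu_0 .
$$
We assume throughout that $\mu\le1/10$.

Let $V_0$ and $W_0$ be orthonormal bases of the restrictions of $\cS$ to $\tau$ and to $n$ consecutive points. Let $P_0$ and $\Pi_0$ be the corresponding projectors, so that $S=P_0S=S\Pi_0$. The space $\cS$ is shift-invariant, and every point of a longer window lies in a subwindow of length $\tau$. Hence all rows of $V_0$ and $W_0$ have norm at most $\mu$. In particular, $\mu^2\ge d/\tau$.

Step (4) with $P_0$ in place of $P$ defines $\nu_0$, $a_0$ and $q^0$. The recurrence $q^0$ holds exactly on $\cS$, and $\|q^0\|\le2\mu$.

Call a signal \emph{separated} if $s_t=\sum_{k=1}^dA_ke^{i\omega_kt}$, where the $\omega_k$ are real and at least $16\pi/N$ apart modulo $2\pi$. Let $\gamma$ denote the $d$-th singular value of $S$.

\begin{lemma}
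(a) If $d\le c\sqrt N$ and $|\log|w_k||\le1/N$ for all $k$, then $\mu^2\le Cd^2/N$.

(b) For a separated signal, $\mu_h^2\le8d/N$ for all $h$, and $\gamma\ge N\min_k|A_k|/8$.
\end{lemma}

\begin{proof}
(a) Hal\'asz \cite{Hal} showed that for every $m\ge1$ there is a polynomial $H$ of degree at most $m$ with $H(0)=1$, $H(1)=0$ and $|H|\le e^{2/m}$ in the closed unit disc. As in \cite{TV}, we multiply copies of it. Take $m=\lfloor(\tau-1)/(2d)\rfloor$ and
$$
F(z)=\prod_kH(w_kz)=1+\sum_{j\ge1}F_jz^j .
$$
Parseval's identity on $|z|=e^{-1/N}$ gives $\sum_{j\ge1}|F_j|^2\le C(e^{4d/m}-1)\le Cd^2/N$. Since $F$ is divisible by $\prod_k(1-w_kz)$, every $y\in\cS$ satisfies $y_t=-\sum_{j\ge1}F_jy_{t-j}$. This formula uses at most $\lfloor(\tau-1)/2\rfloor$ earlier values, and the same argument works in reversed time. Every point of the window has that many neighbours on one side, so Cauchy--Schwarz finishes the proof.

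(b) For frequencies at least $\Delta$ apart, the Montgomery--Vaughan inequality \cite{MV} gives
$$
\sum_{t=1}^l\Big|\sum_kz_ke^{i\omega_kt}\Big|^2\ge\Big(l-\frac{2\pi}\Delta\Big)\sum_k|z_k|^2 .
$$
For $l\ge\tau$ the factor on the right is at least $N/8$. Cauchy--Schwarz now gives the first claim. The second follows by writing $S$ as a diagonal matrix between two Vandermonde matrices.
\end{proof}

\medskip
(6) The entries of $E$ are strongly dependent, since only $N$ of them are distinct. The next estimate requires no independence between entries. Put $L=\lceil10\log N\rceil$.

\begin{lemma}
Let $1\le k\le L$, and let
$$
Z=\sum_{t_1,\dots,t_k=1}^N\varepsilon_{t_1}\cdots\varepsilon_{t_k}\,\xi(t_1,\dots,t_k),
$$
where the $\xi$ are non-random Euclidean vectors of norm at most one. Then $\|Z\|\le(\delta/2)^k$ with probability at least $1-N^{-10}$.
\end{lemma}

\begin{proof}
Choose an integer $p$ with $L\le m=kp\le2L$. Expanding the power gives
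$$
\mathbf E\|Z\|^{2p}\le M:=\sum_{t_1,\dots,t_{2m}=1}^N|\mathbf E\,\varepsilon_{t_1}\cdots\varepsilon_{t_{2m}}| .
$$
Substitute the series for each $\varepsilon_{t_i}$ and fix the shifts $j_1,\dots,j_{2m}$. Their total weight is $(\sum|b_j|)^{2m}\le1$.

Partition $\{1,\dots,2m\}$ according to equal values of $t_i-j_i$. A partition with a singleton contributes zero. A block of size $l\ge2$ has at most $N$ positions and contributes a factor at most $l!\,\sigma^l$. By the exponential formula, $M$ is at most $(2m)!$ times the coefficient of $u^{2m}$ in $\exp\big(N\sum_{l\ge2}(\sigma u)^l\big)$. Evaluating this series at $\sigma u=\sqrt{m/N}\le1/2$ gives
$$
M\le(2m)!\,(\sigma^2N/m)^me^{2m}\le(60L\sigma^2N)^m .
$$
By (\ref{rule}), $(\delta/2)^2\ge60eL\sigma^2N$. Markov's inequality bounds the failure probability by $e^{-m}\le N^{-10}$.
\end{proof}

Put $\varepsilon_t=0$ for $t>N$. A \emph{noise vector} is a segment $g=(\varepsilon_{j+1},\dots,\varepsilon_{j+l})^T$ with $j\ge0$ and $l\in\{\tau,n\}$. The rows and columns of $E$ are noise vectors. For $l=\tau$ consider the chain
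\begin{equation}\label{chain}
g^TV_0,\quad g^TEW_0,\quad g^TEE^TV_0,\quad\dots
\end{equation}
For $l=n$ consider the chain $g^TW_0$, $g^TE^TV_0,\dots$

The $k$-th member of a chain is a sum over $i_1,\dots,i_k$ of the product
$$
\varepsilon_{j+i_1}\,\varepsilon_{i_1+i_2-1}\cdots\varepsilon_{i_{k-1}+i_k-1}
$$
multiplied by row $i_k$ of $V_0$ or $W_0$. The $k$ time indices determine $i_1,\dots,i_k$. Thus this member equals $\mu Z$ with $Z$ as in Lemma 2.

Next, $\|E\|\le\max_\omega|\sum_t\varepsilon_te^{i\omega t}|$. By Bernstein's inequality, this maximum is at most twice the maximum over $7N$ equally spaced frequencies. Apply Lemma 2 to these $7N$ sums, to the vector $(\varepsilon_1,\dots,\varepsilon_N)$, and to the first $L$ members of every chain. We obtain an event $\Omega$ of probability at least $1-N^{-8}$ on which
\begin{itemize}
\item $\|E\|\le\delta$, and $\|g\|\le\delta$ for every noise vector;
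\item the $k$-th member of every chain has norm at most $\mu\delta^k$ for $k\le L$.
\end{itemize}

\medskip
(7) We now transfer these bounds to the eigenvectors. The series used here is familiar from entrywise perturbation theory for independent entries \cite{EBW}. It needs the retained singular values to exceed the noise, but needs no gap after $\kappa_r$.

\begin{lemma}
On $\Omega$, for every noise vector $g$ of length $\tau$ and every $i$,
\begin{gather}
\|g^TV\|\le6\mu\delta,\qquad\|g^TEW\|\le6\mu\delta^2,\qquad\|e_i^TV\|\le5\mu,\label{e1}\\
\|e_i^T(I-P_0)VD\|\le7\mu\delta,\label{e2}\\
\|(I-P)S\|\le3\delta,\qquad\|e_i^T(I-P)S\|\le14\mu\delta .\label{e3}
\end{gather}
The same bounds hold with rows and columns interchanged.
\end{lemma}

\begin{proof}
From $VD=XW$ and $WD=X^TV$ we get
\begin{equation}\label{sv}
V=V_0B+EWD^{-1},\qquad W=W_0B'+E^TVD^{-1},
\end{equation}
where $V_0B=SWD^{-1}$ and $W_0B'=S^TVD^{-1}$. Since $\|E\|\,\|D^{-1}\|\le1/2$, both $B$ and $B'$ have norm at most $3/2$. Repeated substitution gives the convergent series
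$$
g^TV=g^TV_0B+g^TEW_0B'D^{-1}+g^TEE^TV_0BD^{-2}+\cdots .
$$
Its $k$-th term has norm at most $3\mu\delta\,2^{-k}$ for $k\le L$, and at most $3\delta\,2^{-k}$ for all $k$. As $2^{-L}\le\mu/2$, the sum is at most $6\mu\delta$. The expansion of $g^TEW$ starts at the second member of (\ref{chain}) and gives $6\mu\delta^2$ in the same way.

Interchanging rows and columns, we obtain $\|e_i^TEW\|\le6\mu\delta$. Then (\ref{sv}) gives $\|e_i^TV\|\le3\mu/2+3\mu\le5\mu$. It also gives $(I-P_0)VD=(I-P_0)EW$, and (\ref{e2}) follows because $\|P_0e_i\|\le\mu$.

Further, $\|(I-P)S\|\le\kappa_{r+1}+\|E\|\le3\delta$. Finally, write $e_i=P_0e_i+y$, so that $y^TS=0$. Then
$$
e_i^T(I-P)S=(P_0e_i)^T(I-P)S-(y^TVD)(D^{-1}V^TS).
$$
The first term has norm at most $3\mu\delta$. The second has norm at most $7\mu\delta\cdot3/2$.
\end{proof}

In particular, $\nu\le5\mu\le1/2$ on $\Omega$. So the forecast is well defined, and $\|q\|\le6\mu$.

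\section{Forecasting cyclic series by SSA}

We begin with arbitrary amplitudes, when some components may be hidden in the noise.

\begin{theorem}
Let $\mu\le1/10$, and choose $r$ by (\ref{rule}). With probability at least $1-N^{-8}$, for all $1\le t\le N$ and all $h\ge1$,
$$
|\tilde x_t-s_t|\le C\mu^2\theta,\qquad|\hat x_{N+h}-s_{N+h}|\le C\mu^2\theta\,e^{C\mu^2h}.
$$
\end{theorem}

\begin{proof}
We work on $\Omega$. By Lemma 3,
$$
|(PX-S)_{ij}|\le|e_i^TV\,V^TEe_j|+|e_i^T(I-P)S\,\Pi_0e_j|\le30\mu^2\delta+14\mu^2\delta .
$$
Diagonal averaging preserves this bound.

For the forecast we need an elementary estimate. If $u_t=0$ for $t\le0$ and $u_t=\sum_kq_ku_{t-k}+f_t$ for $t\ge1$, then
\begin{equation}\label{it}
|u_h|\le2e^{2\|q\|^2h}\max_{t\le h}|f_t| .
\end{equation}
Indeed, for $\lambda=2\|q\|^2$ Cauchy--Schwarz gives $\sum_k|q_k|e^{-\lambda k}\le1/2$. It remains to take the maximum of $e^{-\lambda t}|u_t|$ over $t\le h$.

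Apply (\ref{it}) with $q^0$ to the values of $y\in\cS$ after time $\tau$, putting the contribution of $y_1,\dots,y_\tau$ into $f$. This gives $\mu_h\le4\mu e^{8\mu^2h}$.

As in \cite{JN}, we use the fact that the residual $z_t=s_t-\sum_kq_ks_{t-k}$ again belongs to $\cS$. Its values $(z_\tau,\dots,z_N)$ form the row $a^TS$, whose norm is at most $C\mu\delta$ by (\ref{e3}). Hence $|z_{N+h}|\le C\mu\mu_h\delta$.

Put $u_h=\hat x_{N+h}-s_{N+h}$ for $h\ge1$ and $u_h=0$ otherwise. By (\ref{fc}),
\begin{equation}\label{err}
u_h=\sum_kq_ku_{h-k}+f_h,\qquad f_h=\sum_{k\ge h}q_k\varepsilon_{N+h-k}-z_{N+h}.
\end{equation}
The sum in $f_h$ equals $e^TPg/(1-\nu^2)$, where $g$ is the noise vector of length $\tau$ ending at time $N+h$. By (\ref{e1}) it is at most $C\mu^2\delta$ in absolute value. Therefore
\begin{equation}\label{fh}
|f_h|\le C\mu\mu_h\delta ,
\end{equation}
and (\ref{it}) completes the proof.
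\end{proof}

Together with Lemma 1, this gives the following rates.

\begin{corollary}
With probability at least $1-N^{-8}$, the errors of reconstruction and of forecasting are all bounded by

(a) $C\sigma d^2\sqrt{\log N/N}$ for $h\le N/d^2$, if $d\le c\sqrt N$ and $|\log|w_k||\le1/N$ for all $k$;

(b) $C\sigma d\sqrt{\log N/N}$ for $h\le N/d$, if the signal is separated and $d\le N/800$.
\end{corollary}

Let us now see how far these bounds can be lowered. Part (a) below is the sparse-sum lower bound of Collier, Comminges and Tsybakov \cite{CCT} in the Fourier basis, and part (c) is a standard two-point argument.

\begin{theorem}
Let the noise be white Gaussian with variance $\sigma^2$, and let $2\le d\le c\sqrt N$.

(a) For every forecasting method there is a separated signal of order at most $d$ on which, with probability at least $1/11$, the one-step error is at least $c\sigma d\sqrt{\log(1+N/d^2)/N}$.

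(b) There is a polynomial of degree less than $d$ on which, with probability at least $1-N^{-8}$, the one-step error of (\ref{rule})--(\ref{fc}) is at least $\theta d^2/(16N)$.

(c) For every method, every $h\ge1$ and every $A>0$ there is a sinusoid of amplitude $A$ on which, with probability at least $1/4$, the $h$-step error is at least $\frac14\min(A,\sigma hN^{-3/2})$.
\end{theorem}

\begin{proof}
(a) Put $k=\lfloor d/2\rfloor$. From the frequencies $16\pi j/N$ with $1\le j\le N/16-1$, form $k$ disjoint groups of equal size $M\ge cN/d$. Draw one frequency uniformly from each group, independently, and let
$$
s_t=\alpha\sum_\omega\cos\omega(t-N-1).
$$
Then $s_{N+1}=k\alpha$. On the record the cosines are orthogonal, with squared norm $N/2$. So the likelihood ratio of this mixture to pure noise has second moment
$$
\Big(1+\frac{e^{\alpha^2N/(2\sigma^2)}-1}{M}\Big)^k .
$$
Choose $\alpha^2=(2\sigma^2/N)\log(1+M/k)$, which makes this at most $e$.

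Consider the event that the forecast is at least $k\alpha/2$. If its probability under the zero signal is at least $1/11$, we are done. Otherwise, by Cauchy--Schwarz, its probability under the mixture is at most $\sqrt{e/11}<1/2$. Then the error exceeds $k\alpha/2$ with probability above $1/2$ for some signal in the mixture.

(b) Let $l=\lceil d/2\rceil$, let $T_l$ be the Chebyshev polynomial, and put
$$
p(y)=\frac{1-T_l(y)}{l^2(1-y)},\qquad s_{N+1-j}=\alpha\,p(1-2j/N)^2,\qquad\alpha=\frac{\theta l^2}{4N}.
$$
We have $p(1)=1$ and $|p(1-2j/N)|\le\min(1,N/(l^2j))$ for $1\le j\le N$. Hence
$$
\|S\|\le\sum_{t=1}^N|s_t|\le2\alpha N/l^2=\delta .
$$
When $\|E\|\le\delta$, this gives $r=0$. The forecast is then zero, whereas $s_{N+1}=\alpha$.

(c) Put $\Delta=\min(\sigma/(AN^{3/2}),1/h)$ and compare
$$
A\sin\tfrac\pi2(t-N-h)\qquad\text{and}\qquad A\sin\big(\tfrac\pi2(t-N-h)+\Delta(t-N)\big).
$$
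On the record they differ by at most $\sigma$ in norm, so the two laws are within $1/2$ in total variation. At time $N+h$ they differ by $A\sin\Delta h\ge A\Delta h/2$. On one of them, any forecast errs by at least half this amount with probability at least $1/4$.
\end{proof}

Thus the order in Corollary 1(a) is exact for thresholded SSA. For fixed $d\ge2$ it is optimal among all methods, including the logarithm. For separated signals SSA is optimal in $d$ as well, whenever $2\le d\le N^{b}$ with a fixed $b<1/2$.

\medskip
Consider next the case in which all components stand above the noise. Write $F_\tau(z)=1-\sum_kq^0_kz^k$, and let $F_{n+1}$ be the analogous polynomial for a window of length $n+1$. Define $\ell_k$ by
$$
F_\tau(z)F_{n+1}(z)=1-\sum_{k=1}^N\ell_kz^k .
$$

\begin{theorem}
Let $\mu\le1/10$ and $\gamma\ge2\theta$. With probability at least $1-N^{-8}$ we have $r=d$, and the following statements hold.

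(a) $\displaystyle\Big|\hat x_{N+1}-s_{N+1}-\sum_{k=1}^N\ell_k\varepsilon_{N+1-k}\Big|\le C\mu^2\theta^2/\gamma$.

(b) For every $h$ with $(1+h\mu\mu_h)\sqrt N\mu\theta\le c\gamma$,
$$
|\hat x_{N+h}-s_{N+h}|\le C\mu\mu_h\theta\,(1+h\mu\mu_h).
$$
\end{theorem}

\begin{proof}
On $\Omega$, Weyl's inequality gives $r=d$ and $\kappa_d\ge\gamma/2$. The columns of $S$ span the range of $P_0$. So (\ref{e3}) gives
$$
\|(I-P)P_0\|\le3\delta/\gamma,\qquad\|e^T(I-P)P_0\|\le14\mu\delta/\gamma .
$$
We use the identity $P-P_0=P(I-P_0)-(I-P)P_0$. With (\ref{e2}) it yields $\|(P-P_0)e\|\le C\mu\delta/\gamma$, and hence
\begin{equation}\label{aa}
|\nu^2-\nu_0^2|+\|a-a_0\|\le C\mu\delta/\gamma .
\end{equation}
For a noise vector $g$ of length $\tau$ we have $\|P_0g\|\le\mu\delta$. By (\ref{sv}) and (\ref{e1}),
$$
\|g^T(I-P_0)V\|=\|g^T(I-P_0)EWD^{-1}\|\le14\mu\delta^2/\gamma .
$$
The same identity therefore shows that
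\begin{equation}\label{yg}
|y^T(P-P_0)g|\le C\mu^2\delta^2/\gamma\qquad\text{if }y=e\text{ or }\|y\|\le2\mu .
\end{equation}
The corresponding bounds hold for $\Pi$ and $\Pi_0$.

(a) Let $v\in\mathbb R^n$ be the coefficient vector of the recurrence $F_{n+1}$, ordered so that $Sv=(s_{n+1},\dots,s_{N+1})^T$. By its construction in step (4), $v=\Pi_0v$ and $\|v\|\le2\mu$. With $g=(\varepsilon_{n+1},\dots,\varepsilon_N,0)^T$,
\begin{align*}
\hat x_{N+1}-s_{N+1}&=-a^T(Sv+g)\\
&=-a_0^T(g-Ev)+(a-a_0)^TEv-(a-a_0)^Tg-a^TXv .
\end{align*}
The first term equals $\sum_k\ell_k\varepsilon_{N+1-k}$. We show that each of the others is $O(\mu^2\delta^2/\gamma)$.

For the second term this follows from (\ref{aa}). For the third, $e^Tg=0$ gives
$$
(a-a_0)^Tg=\frac{e^TP_0g}{1-\nu_0^2}-\frac{e^TPg}{1-\nu^2}.
$$
We then apply (\ref{aa}), (\ref{yg}) and $|e^TP_0g|\le\mu^2\delta$. For the fourth, $(I-P)X=X(I-\Pi)$ gives
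$$
(1-\nu^2)a^TXv=e^TS(I-\Pi)v+e^TE(\Pi_0-\Pi)v .
$$
Here $\|e^TS(I-\Pi)\|\le\|P_0e\|\cdot3\delta\le3\mu\delta$ and $\|(I-\Pi)v\|\le6\mu\delta/\gamma$. The last summand is covered by (\ref{yg}) for $\Pi$.

(b) We first sharpen (\ref{it}) for the exact recurrence. Suppose that $u_t=0$ for $t\le0$ and $u_t=\sum_kq^0_ku_{t-k}+f_t$ for $t\ge1$. We claim that
\begin{equation}\label{st}
\max_{t\le h}|u_t|\le(1+3h\mu\mu_h)\max_{t\le h}|f_t| .
\end{equation}
The argument uses the forward and backward updates of recursive least squares.

Let $I_t=\{t-\tau+1,\dots,t\}$. Let $\varphi^t\in\cS$ be the least-squares fit to $u$ on $I_t$, with residual sum of squares $R_t$. Define $\psi^t$ and $R'_t$ in the same way on $I_t\cap I_{t-1}$. If $u_t$ is replaced by $\psi^t_t$, then $\psi^t$ becomes the fit on all of $I_t$, with zero residual at $t$. Restoring $u_t$ shows that
$$
u_t-\psi^t_t=f_t,\qquad(\varphi^t-\psi^t)|_{I_t}=f_tP_0e,\qquad R_t=R'_t+(1-\nu_0^2)f_t^2 .
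$$
At the other end, put $f'_t=u_{t-\tau}-\psi^t_{t-\tau}$. The same reasoning gives
$$
(\varphi^{t-1}-\psi^t)|_{I_{t-1}}=f'_tP_0e_1,\qquad R_{t-1}=R'_t+(1-\|P_0e_1\|^2)f_t'^2 .
$$
Since $R_0=0$ and $R_h\ge0$, summation yields $(1-\mu^2)\sum_{t\le h}f_t'^2\le\sum_{t\le h}f_t^2$. Since $\varphi^0=0$,
$$
\psi^t=\sum_{j=1}^{t-1}(\varphi^j-\psi^j)-\sum_{j=1}^t(\varphi^{j-1}-\psi^j).
$$
On its own window each difference has norm at most $\mu|f_j|$ or $\mu|f'_j|$. Thus, for $t\le h$,
$$
|u_t-f_t|=|\psi^t_t|\le\mu\mu_h\sum_{j\le h}(|f_j|+|f'_j|)\le3h\mu\mu_h\max_{j\le h}|f_j|,
$$
which proves (\ref{st}).

Now rewrite (\ref{err}) with coefficients $q^0$ and forcing $f_h+\sum_k(q_k-q^0_k)u_{h-k}$. By (\ref{aa}), $\sum_k|q_k-q^0_k|\le C\sqrt N\mu\delta/\gamma$. Under the hypothesis of (b), the extra forcing contributes at most $\frac12\max_{t\le h}|u_t|$ to the right side of (\ref{st}). Absorb it and use (\ref{fh}).
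\end{proof}

The two parts of this theorem determine the horizon and the best number of delays.

\begin{corollary}
Fix a signal $s_t=\sum_{k=1}^dA_ke^{i\omega_kt}$ with non-zero amplitudes and with real frequencies distinct modulo $2\pi$. Put $A=\min_k|A_k|$, fix $\sigma$, and let $N\to\infty$.

(a) There are $c_d,C_d>0$, depending only on $d$, such that with probability at least $1-N^{-8}$,
$$
|\hat x_{N+h}-s_{N+h}|\le C_d\,\sigma\Big(1+\frac hN\Big)\sqrt{\frac{\log N}N}
\qquad\text{for all }\ h\le\frac{c_dAN^{3/2}}{\sigma\sqrt{\log N}} .
$$

(b) Suppose that the $\varepsilon_t$ are independent and identically distributed with variance $\sigma_0^2$, and that $\tau/N\to\beta$. Then $\sqrt N(\hat x_{N+1}-s_{N+1})$ converges in law to a centred normal variable with variance $d\sigma_0^2K(\beta)$, where
$$
K(\beta)=\frac{3-3\beta+2\beta^2}{3\beta(1-\beta)^2}.
$$
\end{corollary}

\begin{proof}
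For large $N$ the signal is separated, so (a) follows from Lemma 1(b) and Theorem 3(b).

In (b), the remainder in Theorem 3(a) is $O(\log N/N)$. The Gram matrix of the exponentials on $l$ points is $lI+O(1)$. Hence the recurrence coefficients for that window are $l^{-1}\sum_je^{i\omega_jk}+O(l^{-2})$. In the product $F_\tau F_{n+1}$, the cross terms between different frequencies contribute $O(N^{-2})$ to each coefficient. It follows that $\ell_k=O(1/N)$ and that, except at $o(N)$ indices, uniformly
$$
N\ell_k=\chi(k/N)\sum_je^{i\omega_jk}+o(1).
$$
Here
$$
\chi(y)=\frac{1-y}{\beta(1-\beta)}\Big(\mathbf 1_{(0,\beta)}(y)-\mathbf 1_{(1-\beta,1)}(y)\Big).
$$
Therefore $N\sum_k\ell_k^2\to d\int_0^1\chi^2=dK(\beta)$, and Lindeberg's theorem applies.
\end{proof}

By Theorem 2(c), no method can guarantee an error small compared with the amplitude beyond order $AN^{3/2}/\sigma$ steps. So the horizon in part (a) is optimal up to the factor $\sqrt{\log N}$.

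The function $K$ appears in \cite{GV,Gol} as the first-order variance at the end point of a reconstructed constant signal. Part (b) proves that it governs the full forecast error for every fixed sum of sinusoids. Its minimum is attained at the root $\beta\approx0.387$ of $2\beta^3-4\beta^2+9\beta-3$, where $K\approx4.90$. The maximal window recommended in \cite{LIKK} gives $K(1/2)=16/3$.

\section{Conclusion}

With a threshold rule for the components, the SSA formula used for the solar cycle has a guaranteed and optimal rate of accuracy for undamped signals of fixed rank. The guarantee holds for each reconstructed and predicted value. It allows coloured noise, coinciding frequencies, and components too weak to be detected.

For stable frequencies the method has no built-in limit of one and a half cycles. Its horizon grows faster than the length of the record, and its phase error grows no faster than is unavoidable, up to a logarithm. This suggests that the lag reported in \cite{LIKK} comes from the short record, the chosen parameters, or real variation of the solar period.

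The results have three limitations. First, the Wolf numbers are not known to follow the model of step (1), and the constants are too large to certify a forecast from that record. Second, the rule needs an upper bound on $\sigma$, and the analysis does not cover components retained below the threshold. Third, for clustered frequencies the factor $d^2$ is exact for thresholded SSA, but we do not claim that it is optimal among all methods. A natural next step is to extend the estimates to cycles whose period changes slowly.

\end{document}
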